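\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}

\title{Distinguishing tangles in the presence of thick ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacobs and Knappe proved that connected locally finite graphs without thick ends have canonical tree-decompositions which distinguish their tangles efficiently. We determine how much efficiency is lost when thick ends are allowed. Every connected locally finite graph has a tree-decomposition that distinguishes any two tangles at less than twice the optimal order, provided that they orient separations of that size. It can be chosen canonical if there are fewer than continuum many thick ends. The factor two is best possible, already for one thick end. An arbitrary connected graph has such a decomposition for its principal tangles if and only if some tree-decomposition of finite adhesion distinguishes its ends.
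\end{abstract}

\maketitle

\section{Introduction}

A tangle of order~$k$, as defined by Robertson and Seymour~\cite{GMX}, selects a big side of every separation of order less than~$k$, so that no three small sides cover the graph. Large cliques and grids give rise to tangles, and each end of an infinite graph gives rise to one of infinite order. A separation \emph{distinguishes} two tangles~$P$ and~$Q$ if they select different sides of it. We write~$\kappa(P,Q)$ for the least order of such a separation, and those of this order distinguish~$P$ and~$Q$ \emph{efficiently}.

Every finite graph has a single tree-decomposition whose induced separations efficiently distinguish all distinguishable pairs of tangles~\cite{GMX}. It can be chosen \emph{canonical}, that is, invariant under the automorphisms of the graph~\cite{DHL}. For locally finite graphs, Jacobs and Knappe showed that only \emph{thick} ends, those with infinitely many disjoint rays, can stand in the way.

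\begin{theorem}[{\cite[Theorem~1]{JK}}]\label{thm:JK}
If a connected locally finite graph has no thick end, then its tangles are efficiently distinguished by a canonical tree-decomposition.
\end{theorem}

Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP} obtained a non-canonical version, for tangles of infinite order, in all graphs without a half-grid minor. The assumption on the ends cannot be dropped. Counterexamples are due to Elbracht, Kneip and Teegen~\cite[Example~4.9]{EKT} and to Carmesin, Hamann and Miraftab~\cite[Example~7.4 of the arXiv version]{CHM}, and there is a planar one~\cite[Lemma~3.2]{AJKP2}. Earlier results that allow thick ends bound~$\kappa(P,Q)$ in advance~\cite[Corollary~1.2]{CHM}, require the graph to be quasi-transitive and accessible~\cite{DJKK}, or distinguish ends with no bound in terms of~$\kappa$~\cite{KKP}.

We determine what is true without the assumption. Let $f\colon\N\to\N$ satisfy $f(k)\ge k$ for all~$k$. Call a tree-decomposition \emph{$f$-efficient} if any two distinguishable tangles $P,Q$ of order greater than $f(\kappa(P,Q))$ are distinguished by an induced separation of order at most $f(\kappa(P,Q))$. For $f(k)=k$ this is the usual notion of efficiency. The condition on the orders of~$P$ and~$Q$ is void for ends. It cannot be omitted in general: a decomposition that distinguishes the restrictions of~$P$ and~$Q$ to order $\kappa(P,Q)+1$ distinguishes~$P$ and~$Q$ efficiently.

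Throughout the paper, $c\ge1$ is an arbitrary fixed integer and
\[
 f_c(k):=\max\{k,\,2k-c\}.
\]

\begin{mainresult}\label{main:lf}
Every connected locally finite graph has an $f_c$-efficient tree-decomposition. If the graph has fewer than~$2^{\aleph_0}$ thick ends, then this tree-decomposition can be chosen canonical.
\end{mainresult}

The bound on the number of thick ends cannot be raised. A Cayley graph of an inaccessible group has no canonical tree-decomposition that distinguishes its ends, at any orders (Example~\ref{ex:inacc}).

If we do not ask for canonicity, local finiteness can be dropped as well. As in~\cite{Carmesin,CHM}, we then consider only \emph{principal} tangles. These include all ends, and in connected locally finite graphs all tangles. The evident necessary condition turns out to be sufficient.

\begin{mainresult}\label{main:all}
A connected graph, of any cardinality, has an $f_c$-efficient tree-decomposition if and only if it has a tree-decomposition of finite adhesion that distinguishes all its ends.
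\end{mainresult}

Koloschin, Krill and Pitz~\cite[Theorem~1.1]{KKP} characterised the graphs with the latter property. They include all graphs with a normal spanning tree, and hence all countable connected graphs.

The factor two cannot be lowered, and the constant~$c$ cannot even be replaced by a function tending to infinity.

\begin{mainresult}\label{main:sharp}
If $2k-f(k)\to\infty$, then some connected locally finite graph with exactly one thick end has no $f$-efficient tree-decomposition.
\end{mainresult}

Our proofs start from a tree of tangles, a nested set of efficient distinguishers. Such a set fails to come from a tree-decomposition when infinitely many of its members separate the same two vertices. We cut it into chains. Within each chain we give a separation~$r$ a partner~$s$ of no larger order, and replace~$r$ by the separation that cuts out the part of the graph between~$s$ and~$r$. This at most doubles the order. Our \emph{pairing theorem}, Theorem~\ref{thm:pairing}, shows that the partners can be chosen so that the new separations are nested and no longer accumulate. To keep the symmetry we may have to cut along unboundedly many translates of~$s$ at once. An orbit count shows that, for a suitable~$s$, all of these together cost less than~$r$ does.

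In locally finite graphs these changes are needed only arbitrarily close to the thick ends. Write $\omega|_k$ for the tangle of order~$k$ given by an end~$\omega$. For a group $\Gamma\le\Aut(G)$, call~$\omega$ \emph{$\Gamma$-tame} if, for some~$k$, the stabiliser of~$\omega|_k$ in~$\Gamma$ fixes~$\omega$ or has only finite orbits on~$V(G)$.

\begin{mainresult}\label{main:tech}
Let $G$ be connected and locally finite, and let $\Gamma\le\Aut(G)$ be such that every thick end is $\Gamma$-tame. Assign to each thick end~$\omega$ a positive integer~$k_0(\omega)$ that depends only on its orbit. Then~$G$ has a $\Gamma$-invariant $f_c$-efficient tree-decomposition. Moreover, it efficiently distinguishes any two distinguishable tangles, unless both include $\omega|_{k_0(\omega)}$ for the same thick end~$\omega$.
\end{mainresult}

Theorem~\ref{thm:JK} is the case in which $\Gamma=\Aut(G)$ and there are no thick ends. We claim only that tameness is sufficient, although for finitely generated groups it leads to an exact criterion (Corollary~\ref{cor:fg}).

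Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:nested} provides tools for nested sets, and Section~\ref{sec:pairing} contains the pairing theorem. We prove Theorems~\ref{main:lf} and~\ref{main:tech} in Section~\ref{sec:lf}, Theorem~\ref{main:all} in Section~\ref{sec:all}, and Theorem~\ref{main:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a connected graph. For $X\subseteq V$, let~$\partial X$ be the set of neighbours of~$X$ outside~$X$, and let $\overline X:=X\cup\partial X$. We identify components with their vertex sets. A \emph{region} is a non-empty connected vertex set~$C$ with~$\partial C$ finite. An end \emph{lies in} a set~$X$ with~$\partial X$ finite if its rays have tails in~$X$. It is \emph{in the closure} of $Y\subseteq V$ if every such set in which it lies contains infinitely many vertices of~$Y$.

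All our separations are oriented and of finite order, and all tree-decompositions have finite adhesion. A separation $r=(A_r,B_r)$ has \emph{separator} $S_r:=A_r\cap B_r$, \emph{order} $|r|:=|S_r|$, \emph{inverse} $r^*:=(B_r,A_r)$ and \emph{interior} $r^\circ:=A_r\sm B_r$. It \emph{splits} two vertices if one lies in~$r^\circ$ and the other in~$(r^*)^\circ$. It is \emph{proper} if it splits some two vertices. A set of separations is \emph{discrete} if any two vertices are split by only finitely many of its members, and \emph{symmetric} if it is closed under inversion.

For a region~$C$ we put $r_C:=(\overline C,V\sm C)$. A component~$C$ of $G-S$ is \emph{tight} if $\partial C=S$. A separation~$r$ is \emph{tight} if both~$r^\circ$ and~$(r^*)^\circ$ include a tight component of $G-S_r$.

We write $r\le s$ if $A_r\subseteq A_s$ and $B_r\supseteq B_s$. Meets and joins in this order are
\[
 r\wedge s=(A_r\cap A_s,\,B_r\cup B_s),\qquad r\vee s=(A_r\cup A_s,\,B_r\cap B_s).
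\]
Their separators lie in $S_r\cup S_s$. If a finite meet splits two vertices, then so does one of its terms. A subset~$J$ of a poset is \emph{convex} if $r\le t\le s$ and $r,s\in J$ imply $t\in J$.

Two separations $r,s$ are \emph{nested} if one of $r\le s$, $r\le s^*$, $r^*\le s$ and $r^*\le s^*$ holds. If they are also proper and $s\notin\{r,r^*\}$, then exactly one of these holds. In the first two cases we then say that~$r$ \emph{points to}~$s$. So exactly one of~$r$ and~$r^*$ points to~$s$, and if~$r$ does, then $S_s\subseteq B_r$.

A \emph{tangle of order} $k\le\aleph_0$ is a set~$P$ consisting of one of $r,r^*$ for each separation~$r$ of order less than~$k$, such that $G[A_r]\cup G[A_s]\cup G[A_t]\ne G$ for all $r,s,t\in P$. For $j\le k$, its members of order less than~$j$ form the tangle~$P|_j$. The definition implies that only proper separations distinguish tangles, and that
\begin{enumerate}[label=(P\arabic*)]
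\item\label{P1} if $r\le s\in P$ and $|r|<k$, then $r\in P$;
\item\label{P2} if $r,s\in P$ and $|r\vee s|<k$, then $r\vee s\in P$.
\end{enumerate}
The tangle~$P$ is \emph{principal} if for every set~$S$ of fewer than~$k$ vertices there is a component $C=C_P(S)$ of $G-S$ with $(V\sm C,C\cup S)\in P$. If~$G$ is locally finite, this is automatic by~\ref{P2}. From now on, all tangles are principal. We identify an end~$\omega$ with the tangle of all~$r$ such that~$\omega$ lies in~$(r^*)^\circ$. Every choice of a component of $G-S$ for each finite~$S$ that is compatible under inclusion comes from an end~\cite{DK}. Hence the tangles of order~$\aleph_0$ are precisely the ends.

The next fact is standard; compare~\cite[Lemma~6.1]{EKT}.

\begin{lemma}\label{lem:tight}
If~$r$ efficiently distinguishes~$P$ and~$Q$, then $C_P(S_r)$ and $C_Q(S_r)$ are tight components on different sides of~$r$. For either of these components~$C$, the separation~$r_C$ efficiently distinguishes~$P$ and~$Q$.
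\end{lemma}

\begin{proof}
By symmetry, let $r^*\in P$, $r\in Q$ and $C=C_P(S_r)$. As $G[B_r]\cup G[V\sm C]\ne G$, we have $C\subseteq r^\circ$. So $r_C\le r$, and $r_C\in Q$ by~\ref{P1}. But $r_C\notin P$, because $G[\overline C]\cup G[V\sm C]=G$. The efficiency of~$r$ now gives $\partial C=S_r$.
\end{proof}

A \emph{tree of tangles} is a symmetric nested set of separations that efficiently distinguishes any two distinguishable tangles, and in which each member efficiently distinguishes some two tangles. Its members are tight by Lemma~\ref{lem:tight}.

\begin{theorem}[{\cite[Theorem~5.12]{Carmesin}; \cite[Theorem~7.3]{CHM}, \cite[Theorem~6.6]{EKT}}]\label{thm:tot}
Every connected graph~$G$ has a tree of tangles. If~$G$ is locally finite, it has one that is invariant under~$\Aut(G)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~5.1]{JK}}]\label{lem:thin}
If~$G$ is locally finite and its end~$\omega$ is not thick, then $\kappa(\omega,P)$ is bounded over all tangles~$P$ distinguishable from~$\omega$.
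\end{lemma}

\section{Nested sets of separations}\label{sec:nested}

This section explains how nested sets are turned into tree-decompositions and how they can be modified piece by piece. We then turn to overlaps between separators, from which the saving of~$c$ will come.

\subsection{Discrete sets and convex sets}

The first lemma is a variant of~\cite[Lemma~2.7]{EKT}, with essentially the same proof.

\begin{lemma}\label{lem:td}
Every discrete symmetric nested set~$M$ of proper separations is the set of separations induced by a tree-decomposition. Every group of automorphisms that preserves~$M$ acts on this tree-decomposition.
\end{lemma}

\begin{proof}
For $r<s$ in~$M$, every separation between them splits a fixed vertex of~$r^\circ$ from a fixed vertex of~$(s^*)^\circ$. So only finitely many members of~$M$ lie between them. By~\cite[Theorem~3.9]{GK}, we may therefore identify~$M$, with its order and involution, with the set of oriented edges of a tree~$T$, and the automorphisms of~$M$ act on~$T$. Let~$V_t$ be the intersection of the sets~$B_r$ over all edges~$r$ of~$T$ oriented towards the node~$t$.

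Let~$X$ consist of one vertex or of two adjacent vertices. If $X\not\subseteq V_t$, then some edge~$r$ leaving~$t$ satisfies $X\not\subseteq A_r$, and hence $X\subseteq B_r$. Following such edges, we never turn back. If no~$V_t$ includes~$X$, we thus obtain $r_0<r_1<\dots$ such that each~$r_i$ splits a fixed vertex of~$r_0^\circ$ from a vertex of~$X$. This contradicts discreteness, so the graphs~$G[V_t]$ cover~$G$.

If~$t$ lies between~$t_1$ and~$t_2$, then every edge oriented towards~$t$ is oriented towards~$t_1$ or~$t_2$, so $V_{t_1}\cap V_{t_2}\subseteq V_t$. Finally, the bags on the two sides of an edge~$r$ lie in~$A_r$ and~$B_r$ respectively, and~$S_r$ lies in the bags of both its endnodes. So this edge induces~$r$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let~$J$ and~$J'$ be disjoint symmetric convex subsets of a symmetric nested set of proper separations. Then every finite meet of members of~$J$ is nested with every finite meet of members of~$J'$.
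\end{lemma}

\begin{proof}
Let $r\in J$. If both~$r$ and~$r^*$ pointed to members of~$J'$, then~$r$ would lie between two members of~$J'$, contrary to convexity. So one of them points to all members of~$J'$. Let $O\subseteq J$ be the set of these orientations, and define $O'\subseteq J'$ likewise. Then $r\le s^*$ for all $r\in O$ and $s\in O'$. Hence $q\le(q')^*$ whenever~$q$ is a finite join from~$O$ and~$q'$ is one from~$O'$.

If~$p$ is a finite meet from~$J$, then either one of its terms lies in~$O$, or~$p^*$ is a join from~$O$. So~$p$ or~$p^*$ lies below such a~$q$. The same holds for~$J'$, and the lemma follows.
\end{proof}

\subsection{Sunflowers}

By a \emph{sunflower} we mean an infinite family of distinct finite sets any two of which have the same intersection, its \emph{kernel}.

\begin{lemma}\label{lem:sun}
If a family~$\cS$ of finite sets includes no sunflower, then for every $j\in\N$ there is a finite set~$Z$ with $|S\cap Z|\ge\min\{j,|S|\}$ for all $S\in\cS$. In particular, $\cS$ has only finitely many members of each size.
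\end{lemma}

\begin{proof}
For $j=0$ take $Z=\emptyset$. Suppose~$Z$ works for~$j$. For each $W\subseteq Z$, choose a maximal disjoint family of non-empty sets $S\sm Z$ with $S\in\cS$ and $S\cap Z=W$. These families are finite. After adding their members' elements to~$Z$, every $S\in\cS$ that was not included in~$Z$ has gained an element in~$Z$.
\end{proof}

The last assertion of the next lemma is well known; see Halin~\cite{Halin} and Thomassen and Woess~\cite{TW}.

\begin{lemma}\label{lem:local}
Let~$G$ be locally finite and $v\in V$. The separators of the tight separations~$r$ with $v\in S_r$ include no sunflower. In particular, there are only finitely many such separations of each order.
\end{lemma}

\begin{proof}
Suppose $S_0,S_1,\dots$ is such a sunflower, with kernel $W\ne S_0$. Passing to a subsequence, we find neighbours $a,b$ of~$v$ that lie in distinct tight components of $G-S_i$ for all~$i$. There is an $a$--$b$ path that meets~$S_0$ only in a vertex outside~$W$. It must meet all the disjoint sets $S_i\sm W$, which is impossible. The last assertion follows from Lemma~\ref{lem:sun}, since a finite set is the separator of only finitely many separations.
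\end{proof}

\section{The pairing theorem}\label{sec:pairing}

In this section we turn a nested set that is divided into suitable chains into a discrete one. Let $\Delta\le\Aut(G)$, and assume that~$G$ is locally finite or~$\Delta$ is trivial. We denote stabilisers by subscripts. A \emph{$\Delta$-forest} is a $\Delta$-invariant set~$R$ of proper separations such that
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} any $r,s\in R$ are comparable or satisfy $r\le s^*$;
\item\label{F2} no two distinct members of the same orbit are comparable.
\end{enumerate}
Thus members of~$R$ whose interiors meet are comparable, and distinct members of an orbit have disjoint interiors. It follows that for $s\le r$ in~$R$ and $g\in\Delta$,
\begin{equation}\label{eq:stab}
 gs\le r\iff g\in\Delta_r;\qquad\text{in particular, }\Delta_s\le\Delta_r.
\end{equation}
A \emph{thread} is a non-empty chain~$I$ that is convex in~$R$ and satisfies the following:
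\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} the interiors of its members have a common vertex;
\item\label{T2} $|I|=1$, or the separators of its members have at least~$c$ common vertices;
\item\label{T3} $I$ has only finitely many members of each order;
\item\label{T4} there are only countably many distinct sets $U_y:=\{r\in I : r^\circ\cap\Delta y\ne\emptyset\}$ with $y\in V$.
\end{enumerate}
A \emph{threading} of~$R$ is a set~$\cI$ of disjoint threads with two properties. Their union contains exactly one member of each orbit of~$R$. And for any two vertices, there are only finitely many $I\in\cI$ such that a member of~$\Delta I$ splits them.

\begin{theorem}[Pairing Theorem]\label{thm:pairing}
Let~$R$ be a $\Delta$-forest that has a threading. Then there is a discrete, nested, $\Delta$-invariant set~$M$ of finite meets of members of $R\cup R^*$ with the following property. If a member of~$R$ of order~$k$ efficiently distinguishes two tangles of order greater than~$f_c(k)$, then a member of~$M$ of order at most~$f_c(k)$ distinguishes them.
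\end{theorem}

We first choose partners in an abstract chain. A pair $(s,r)$ with $s<r$ \emph{straddles} an up-closed set~$U$ if $r\in U$ and $s\notin U$. Two pairs \emph{cross} if they can be named $(s,r)$ and $(s',r')$ so that $s<s'<r<r'$.

\begin{lemma}\label{lem:partners}
Let $r_0,r_1,\dots$ enumerate a finite or countable linear order~$K$ without repetition, and let $U_0,U_1,\dots$ be up-closed subsets of~$K$. Then each~$r_n$ with $n\ge1$ can be paired with some~$r_m$ with $m<n$, so that no two pairs cross, $r_0$ is not strictly between the members of any pair, and each~$U_j$ is straddled by only finitely many pairs.
\end{lemma}

\begin{proof}
We pair~$r_n$ with one of its neighbours in the finite chain $\{r_0,\dots,r_n\}$. No earlier element then lies strictly inside the new pair, which gives the first two properties. There is a choice only if~$r_n$ has two neighbours $r^-<r_n<r^+$. In that case take the least~$i$ such that $(r^-,r^+)$ straddles~$U_i$, and choose the one of $(r^-,r_n)$ and $(r_n,r^+)$ that does not straddle~$U_i$. If there is no such~$i$, choose either.

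Fix~$j$; we may assume that $\emptyset\ne U_j\ne K$. For all large~$n$, the set $F=\{r_0,\dots,r_{n-1}\}$ meets~$U_j$ and its complement, and $F\cap U_i\ne F\cap U_j$ for each $i<j$ with $U_i\ne U_j$. Suppose the pair chosen for such an~$r_n$ straddles~$U_j$. Then~$r_n$ has two neighbours, and $(r^-,r^+)$ straddles~$U_j$. The set~$U_i$ used in our choice has $i\le j$ and agrees with~$U_j$ on~$F$. So $U_i=U_j$, contrary to that choice.
\end{proof}

For $s<r$ in~$R$ we define
\[
 [s,r]:=r\wedge\bigwedge_{g\in\Delta_r}(gs)^*.
\]
This meet is finite. Indeed, $\Delta_r$ preserves the non-empty finite set~$S_r$, so its orbits on vertices and on separations are finite. For $g\notin\Delta_r$ we have $gs\le gr\le r^*$. Hence
\begin{equation}\label{eq:below}
 [s,r]\le r\quad\text{and}\quad[s,r]\le(gs)^*\ \text{ for all }g\in\Delta.
\end{equation}
We add a formal least element~$\bot$ to each thread and put $[\bot,r]:=r$.

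\begin{lemma}\label{lem:nested}
Let~$\cI$ be a threading of~$R$. For each $I\in\cI$, let~$\Pi_I$ be a set of pairs in $I\cup\{\bot\}$ no two of which cross. Then the separations $g[s,r]$ with $g\in\Delta$ and $(s,r)\in\bigcup_I\Pi_I$ are pairwise nested.
\end{lemma}

\begin{proof}
It suffices to compare $p=[s,r]$ and $p'=g[s',r']$, where $(s,r)\in\Pi_I$ and $(s',r')\in\Pi_{I'}$. If~$r$ and~$gr'$ are incomparable, then $p\le r\le(gr')^*\le(p')^*$. So by symmetry we may assume that $gr'\le r$. If $gr'=r$, then $I=I'$ and $r=r'$. In this case $p'=[s',r]$, which is comparable with~$p$ because~$s'$ is comparable with~$s$.

Now let $gr'<r$. If $s=\bot$, or if~$gr'$ is incomparable with every translate of~$s$, then $p'\le gr'\le p$. If $gr'\le hs$ for some $h\in\Delta$, then $p'\le hs\le p^*$ by~\eqref{eq:below}.

In the remaining case, $hs<gr'<r$ for some~$h$. By~\eqref{eq:stab}, $h$ fixes~$r$ and hence~$p$, so we may assume that $h=1$. Convexity gives $gr'\in I$. Thus $I=I'$, $gr'=r'$ and $p'=[s',r']$. As the two pairs do not cross, $s\le s'$. Then~\eqref{eq:below} yields $p'\le(as')^*\le(as)^*$ for all $a\in\Delta$. Together with $p'\le r$, this gives $p'\le p$.
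\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
Let~$\cI$ be a threading. Consider $I\in\cI$ and a vertex~$x$ as in~\ref{T1}. For $r\in I$ we have $\Delta_x\le\Delta_r$, and
\[
 \mu(r):=[\Delta_r:\Delta_x]=|\Delta_rx|
\]
is finite. For $s\le r$ in~$I$ we have $[\Delta_r:\Delta_s]=\mu(r)/\mu(s)$. So the level sets of~$\mu$ partition~$I$ into a finite or infinite sequence of intervals $K_0<K_1<\dots$, and the stabiliser is constant on each~$K_n$.

\emph{The pairs.} By~\ref{T3}, we can enumerate each~$K_n$ by non-decreasing order~$|r|$. Let~$t_n$ be the first element in this enumeration. We give all other elements of~$K_n$ partners by Lemma~\ref{lem:partners}, applied with the sets $U_y\cap K_n$ from~\ref{T4}. If~$r$ receives the partner~$s$, then $|s|\le|r|$, so~\ref{T2} gives
\begin{equation}\label{eq:inner}
 |S_r\cup S_s|\le2|r|-c.
\end{equation}

If there are only finitely many~$K_n$, we pair every~$t_n$ with~$\bot$. Suppose there are infinitely many. Then~$G$ is locally finite and $\mu(t_n)\to\infty$. Let~$v$ lie in all separators of~$I$, and let~$1/\delta$ be the number of vertices at distance $d(x,v)$ from~$v$. Since $d(gx,gv)=d(x,v)$ for all~$g$, we have
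\[
 |\Delta_rv|\ge\delta\mu(r)\qquad\text{for all }r\in I.
\]
As $\Delta_rv\subseteq S_r$, the ratios $b_n:=|t_n|/\mu(t_n)$ are at least~$\delta$. By approximating the infimum of each tail of this sequence, we find $m_0<m_1<\dots$ such that
\[
 \delta\mu(t_{m_0})\ge2c\qquad\text{and}\qquad b_{m_j}\le b_n+\delta/2\ \text{ whenever }n\ge m_j.
\]
We pair~$t_n$ with~$\bot$ if $n\le m_0$, and with~$t_{m_j}$ if $m_j<n\le m_{j+1}$.

Consider a pair $(s,r)=(t_m,t_n)$ of the latter kind. Since $\mu(r)\ge2\mu(s)$ and $b_m\le\frac32b_n$, we have $|s|<|r|$. Further, $\Delta_sv\subseteq S_s\cap S_r$, so $|S_s\sm S_r|\le\mu(s)(b_m-\delta)$. As~$s$ has $\mu(r)/\mu(s)$ translates under~$\Delta_r$,
\begin{equation}\label{eq:outer}
 \Bigl|S_r\cup\bigcup_{g\in\Delta_r}gS_s\Bigr|
 \le|r|+\mu(r)(b_m-\delta)\le2|r|-\tfrac12\delta\mu(r)\le2|r|-c.
\end{equation}

Let~$\Pi_I$ consist of all the pairs chosen, each written in increasing order. No~$t_n$ lies strictly inside a pair within~$K_n$, so no two pairs in~$\Pi_I$ cross. By Lemma~\ref{lem:nested}, the $\Delta$-invariant set
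\[
 M:=\{\,g[s,r] : g\in\Delta,\ I\in\cI,\ (s,r)\in\Pi_I\,\}
\]
is nested.

\emph{Discreteness.} Let $y\in V$ and $I\in\cI$. If~$y$ lies in the interior of $g[s,r]$ with $(s,r)\in\Pi_I$, then $(s,r)$ straddles~$U_y$ by~\eqref{eq:below}. Only finitely many pairs do so. Indeed, at most one~$K_n$ meets both~$U_y$ and its complement, and Lemma~\ref{lem:partners} covers the pairs within it. And if $U_y\ne\emptyset$, then the partner of~$t_n$ lies in~$U_y$ for all large~$n$. Moreover, $y$ and $(s,r)$ determine~$gr$, and hence $g[s,r]$.

So each thread contributes only finitely many members of~$M$ that split two given vertices. It contributes none unless a member of~$\Delta I$ splits them. Since~$\cI$ is a threading, $M$ is discrete.

\emph{Distinguishing tangles.} Let $P,Q$ be tangles as in the statement. By invariance, we may assume that a member of an interval~$K_n$ of some $I\in\cI$ distinguishes them efficiently. Let~$r$ be the first member in the enumeration of~$K_n$ that distinguishes them, with $r^*\in P$ and $r\in Q$ say. Then $|r|=k$. Let~$s$ be the partner of~$r$. If $s=\bot$, then $r\in M$ and we are done.

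Otherwise $|s|\le k$, and no~$gs$ with $g\in\Delta_r$ distinguishes~$P$ and~$Q$. For either $|s|<k$, or $gs=s$ precedes~$r$ in the enumeration of~$K_n$.

Suppose that $s<r$. By~\ref{P1}, all these~$gs$ lie in~$Q$, and hence in~$P$. By~\eqref{eq:inner} or~\eqref{eq:outer}, every join of~$r^*$ with some of them has order at most $2k-c$. So repeated use of~\ref{P2} gives $[s,r]^*\in P$, while $[s,r]\in Q$ by~\ref{P1}.

Suppose that $r<s$. Then $s\in K_n$, and $[r,s]=s\wedge r^*$ has order at most $2k-c$ by~\eqref{eq:inner}. By~\ref{P1}, both $[r,s]$ and~$s^*$ lie in~$P$. Hence $s^*\in Q$, and $[r,s]^*=s^*\vee r\in Q$ by~\ref{P2}.
\end{proof}

\section{Proofs of Theorems~\ref{main:lf} and~\ref{main:tech}}\label{sec:lf}

In this section $G$ is locally finite, $N$ is an $\Aut(G)$-invariant tree of tangles, and $N_v:=\{r\in N: v\in S_r\}$ for $v\in V$. We first describe the parts of~$N$ that lie near a thick end. We then make each such part a forest with a threading.

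Let $r\in N$ efficiently distinguish~$P$ and~$Q$, and put $\tau_r:=P|_{|r|}=Q|_{|r|}$. Then
\begin{equation}\label{eq:points}
 \text{every }s\in N\cap\tau_r\text{ points to }r,
\end{equation}
since otherwise~$s^*$ would lie in~$P$ or~$Q$ by~\ref{P1}. Two different candidates for~$\tau_r$ would be distinguished by a member of~$N$, so~\eqref{eq:points} also shows that~$\tau_r$ depends only on~$r$. For a tangle~$\tau$ of finite order~$k$, let
\[
 N(\tau):=\{r\in N: |r|\ge k\text{ and }\tau_r|_k=\tau\}.
\]

\begin{lemma}\label{lem:convex}
The set $N(\tau)$ is symmetric and convex in~$N$.
\end{lemma}

\begin{proof}
Symmetry is clear. Let $r<t<r'$ with $r,r'\in N(\tau)$ and $t\in N$. Then~$t$ points to~$r'$ and~$t^*$ points to~$r$. By~\eqref{eq:points} neither lies in~$\tau$, so $|t|\ge k$. If $\tau_t|_k\ne\tau$, there is an $s\in N\cap\tau$ with $s^*\in\tau_t$. Then~$s^*$ points to~$t$, and hence to~$r$ or~$r'$. This is impossible, as~$s$ points to both.
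\end{proof}

Jacobs and Knappe found a thick end at every obstruction to a tree-decomposition~\cite[Theorem~2]{JK}. We need their insight in the following form.

\begin{lemma}\label{lem:limit}
For every infinite subset~$L$ of some~$N_v$ there is a thick end~$\omega$ such that $L\cap N(\omega|_k)$ is infinite for all~$k$.
\end{lemma}

\begin{proof}
As~$N$ is countable, a diagonal argument gives distinct $r_0,r_1,\ldots\in L$ such that, for each $s\in N$, one of $s,s^*$ points to all but finitely many~$r_n$. By Lemma~\ref{lem:local}, $|r_n|\to\infty$.

Fix~$k$. If $\tau_{r_n}|_k\ne\tau_{r_{n+1}}|_k$, then by~\eqref{eq:points} some $s\in N$ of order less than~$k$ points to~$r_n$ while~$s^*$ points to~$r_{n+1}$. Then $v\in S_{r_n}\cap S_{r_{n+1}}\subseteq S_s$. By Lemma~\ref{lem:local} there are only finitely many candidates for~$s$, and each can occur for only finitely many~$n$. So~$\tau_{r_n}|_k$ is eventually constant.

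The union of these eventual values over all~$k$ is a tangle of order~$\aleph_0$, and thus an end~$\omega$. Of two tangles that~$r_n$ distinguishes efficiently, one is distinguished from~$\omega$ by~$r_n$; call it~$P_n$. Since $\tau_{r_n}\subseteq P_n$, we have $\kappa(\omega,P_n)\to\infty$. So~$\omega$ is thick by Lemma~\ref{lem:thin}.
\end{proof}

\begin{lemma}\label{lem:forest}
Let~$\omega$ be a thick $\Gamma$-tame end. For all large~$k$ and $\tau=\omega|_k$, there is a $\Gamma_\tau$-forest~$R$ with $R\cup R^*=N(\tau)$.
\end{lemma}

\begin{proof}
The groups~$\Gamma_{\omega|_k}$ decrease with~$k$. Suppose first that they eventually fix~$\omega$, and let $R:=N(\tau)\cap\omega$. Then~\ref{F1} follows from~\ref{P1}. If~\ref{F2} fails, there is a sequence $r<gr<g^2r<\dots$ in~$R$. Take $|r|+1$ disjoint rays of~$\omega$, and a finite connected set~$F$ that contains their first vertices and meets~$r^\circ$. By Lemma~\ref{lem:local}, the separator of some~$g^nr$ avoids~$F$, so $F\subseteq(g^nr)^\circ$. As $g^nr\in\omega$, all these rays meet that separator. But it has only~$|r|$ vertices.

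Otherwise, some $\Lambda=\Gamma_{\omega|_j}$ has finite orbits and contains an element~$g$ with $g\omega\ne\omega$. Let $r\in N$ distinguish these two ends, and let~$s$ be minimal in the finite set $\Lambda r\cup\Lambda r^*$. If~$\Lambda s$ were included in~$\omega$, it would also be included in~$g\omega$, contrary to the choice of~$r$. So we may assume that $s^*\in\omega$. Every other $s'\in\Lambda s$ is also minimal and is nested with~$s$, so $s'\le s^*$ and hence $s'\in\omega$.

Thus~$s$ is the only member of~$\Lambda s$ outside~$\omega$. For $k>\max\{j,|s|\}$ it is therefore fixed by~$\Gamma_\tau$. Let~$R$ consist of the members of~$N(\tau)$ that point to~$s$. We cannot have $t^*\le t'$ for $t,t'\in R$, since then~$t^*$ would point to~$s$. This gives~\ref{F1}, and~\ref{F2} holds because all orbits are finite.
\end{proof}

\begin{lemma}\label{lem:threading}
Every $\Delta$-forest $R\subseteq N$ whose members have order at least~$c$ has a threading.
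\end{lemma}

\begin{proof}
Let $J_0,J_1,\dots$ list the sets
\[
 J(x,W):=\{r\in R: x\in r^\circ,\ W\subseteq S_r\}\qquad(x\in V,\ W\subseteq V,\ |W|=c).
\]
They are convex chains and cover~$R$.

Each~$\Delta J_m$ is convex too. To see this, let $gr<t<r'$ with $r,r'\in J_m$ and $g\in\Delta$. By~\ref{F2} we cannot have $r'\le r$, so $r<r'$. Then~$g$ fixes~$r'$ by~\eqref{eq:stab}, and thus $t\in gJ_m$.

Hence $J_n\sm\bigcup_{m<n}\Delta J_m$ is a disjoint union of finitely many non-empty convex chains. Let~$\cI$ consist of these chains, for all~$n$. They satisfy~\ref{T1} and~\ref{T2} by definition, \ref{T3} by Lemma~\ref{lem:local}, and~\ref{T4} because~$V$ is countable. Each orbit is represented exactly once, in the first~$J_n$ that it meets.

Finally, every $r\in R$ that splits two given vertices lies in~$N_v$ for some vertex~$v$ of a fixed path between them. By Lemmas~\ref{lem:sun} and~\ref{lem:local}, a finite set~$Z_v$ contains at least~$c$ vertices of every separator in $R\cap N_v$. As~$r$ is tight, it lies in some $J(x,W)$ with~$x$ adjacent to~$v$ and $W\subseteq Z_v$. There are only finitely many such sets, so the orbits of all these~$r$ are represented in finitely many threads.
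\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tech}]
For each thick end~$\omega$, choose $k(\omega)\ge\max\{c,k_0(\omega)\}$ large enough for Lemma~\ref{lem:forest} and depending only on the orbit of~$\omega$. Let~$\cB$ be the set of inclusion-minimal tangles among the~$\omega|_{k(\omega)}$. The sets~$N(\tau)$ with $\tau\in\cB$ are disjoint. Let~$N'$ be the set of members of~$N$ that lie in none of them.

The non-empty sets~$N(\tau)$ with $\tau\in\cB$, together with the sets $\{r,r^*\}$ with $r\in N'$, partition~$N$ into symmetric convex classes by Lemma~\ref{lem:convex}. Each~$N_v$ meets only finitely many classes. Otherwise it has an infinite subset~$L$ with at most one member in each class. This contradicts Lemma~\ref{lem:limit}, as every $N(\omega|_{k(\omega)})$ is included in some~$N(\tau)$ with $\tau\in\cB$.

For one~$\tau$ from each $\Gamma$-orbit of~$\cB$, Lemmas~\ref{lem:forest} and~\ref{lem:threading} allow us to apply Theorem~\ref{thm:pairing} with $\Delta=\Gamma_\tau$. Let~$M_\tau$ be the resulting set, and put $M_{g\tau}:=gM_\tau$ for $g\in\Gamma$. This is well defined since~$M_\tau$ is $\Gamma_\tau$-invariant. Let~$M$ consist of the proper members of $N'\cup\bigcup_{\tau\in\cB}M_\tau$ and their inverses.

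The set~$M$ is $\Gamma$-invariant, and it is nested by Lemma~\ref{lem:glue}. A class contributes a separation splitting two given vertices only if it meets~$N_v$ for some~$v$ on a fixed path between them. So~$M$ is discrete, and Lemma~\ref{lem:td} yields a $\Gamma$-invariant tree-decomposition.

Now let $r\in N$ efficiently distinguish~$P$ and~$Q$. If $r\in N'$, then $r\in M$. Otherwise $r\in N(\tau)$ for some $\tau=\omega|_{k(\omega)}\in\cB$. Then~$P$ and~$Q$ both include $\omega|_{k_0(\omega)}$, and~$M_\tau$ supplies the separation required for $f_c$-efficiency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:lf}]
Every end is tame for the trivial group, so the first assertion follows from Theorem~\ref{main:tech}. For the second, suppose that some end~$\omega$ is not $\Aut(G)$-tame. Then every finite-order restriction of an end in the orbit of~$\omega$ extends to two distinct ends in that orbit. We can therefore choose such restrictions~$\tau_\sigma$, one for each finite $0$--$1$ sequence~$\sigma$, so that~$\tau_{\sigma0}$ and~$\tau_{\sigma1}$ are distinguishable extensions of~$\tau_\sigma$.

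The unions along the infinite sequences are~$2^{\aleph_0}$ distinct ends. For each of them, its values of~$\kappa$ with the others are unbounded, so they are all thick by Lemma~\ref{lem:thin}. Hence Theorem~\ref{main:tech} applies with $\Gamma=\Aut(G)$ whenever~$G$ has fewer thick ends.
\end{proof}

\begin{corollary}\label{cor:fg}
Let~$\Gamma$ be a finitely generated group of automorphisms of a connected locally finite graph. If some $\Gamma$-invariant tree-decomposition distinguishes all ends, then some $\Gamma$-invariant tree-decomposition is $f_c$-efficient.
\end{corollary}

\begin{proof}
We show that every end is $\Gamma$-tame. In the given tree-decomposition, take a node~$t$ whose bag contains a vertex~$v$, and let $X:=\Gamma v$. The translates of the paths from~$t$ to its images under the generators form a subtree with finitely many edge orbits. Its bags cover~$X$, so no edge outside it distinguishes two ends in the closure of~$X$. Thus~$\kappa$ is bounded on pairs of such ends. As~$\Gamma$ permutes these ends, they are tame.

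Any other end~$\omega$ lies in a region~$C$ that avoids~$X$. Let $S:=\partial C$, and let~$D$ be the greatest distance from a vertex of~$S$ to~$X$. If $g\in\Gamma$ fixes $\omega|_{|S|+1}$, then~$\omega$ also lies in~$gC$. So~$gS$ meets~$\overline C$, or~$S$ meets~$gC$. Following a shortest path from such a common vertex to~$X$ gives $d(S,gS)\le D$. Hence the stabiliser of $\omega|_{|S|+1}$ has finite orbits.
\end{proof}

The first half of this proof also explains a well-known obstruction.

\begin{example}\label{ex:inacc}
Let~$G$ be a locally finite Cayley graph of Dunwoody's finitely generated inaccessible group~$\Gamma$~\cite{Dunwoody}. By~\cite{TW}, $\kappa$ is unbounded on the pairs of ends of~$G$. Here $X=V$, so no $\Gamma$-invariant tree-decomposition distinguishes all ends of~$G$.
\end{example}

\section{Beyond local finiteness}\label{sec:all}

In this section we prove Theorem~\ref{main:all}. Since ends are tangles, only the backward implication needs proof. We shall well-order the vertices together with some of the ends, and label each region by its least element. The labels will give us both a forest and a threading, for the trivial group.

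\subsection{Decreasing sequences of regions}

A \emph{shore} is a region~$C$ such that $G-\partial C$ has a tight component other than~$C$.

\begin{lemma}\label{lem:shores}
Let $C_0\supsetneq C_1\supsetneq\dots$ be shores.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the sets~$\partial C_i$ form a sunflower, then $\bigcap_iC_i=\emptyset$.
\item If $y_i\in C_i\sm C_{i+1}$ for all~$i$, then some end is in the closure of $\{y_0,y_1,\dots\}$. It lies in every~$C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that some $z\in\partial C_0$ lies outside the kernel~$W$. A vertex in all the~$C_i$ could be joined to~$z$ by a path in $C_0\cup\{z\}$. This path would meet all the disjoint sets $\partial C_i\sm W$.

(ii) We claim that, for every finite~$Z$, only finitely many components of $G-Z$ contain some~$y_i$. Given this, the components containing infinitely many~$y_i$ form an inverse system of non-empty finite sets. A compatible choice from it defines an end in the closure. This end lies in every~$C_j$, as~$C_j$ contains almost all~$y_i$.

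Suppose the claim fails, so that infinitely many~$y_i$ lie in distinct components~$K_i$ of $G-Z$. Choose~$m$ such that $Z\cap C_i$ and $Z\cap\overline{C_i}$ are constant for $i\ge m$. Consider the infinitely many $i\ge m$ for which~$K_i$ is defined and avoids~$\partial C_m$. For these we have $K_i\subseteq C_m$, so
\[
 \partial K_i\subseteq Z\cap\overline{C_m}\subseteq\overline{C_{i+1}}.
\]
Some path in $C_i\sm C_{i+1}$ joins~$y_i$ to~$\partial C_{i+1}$. It avoids~$Z$, so~$K_i$ meets~$\partial C_{i+1}$. A tight component $D\ne C_{i+1}$ of $G-\partial C_{i+1}$ thus has a neighbour in~$K_i$ and avoids~$\partial K_i$. Hence $D\subseteq K_i$ and $\partial C_{i+1}=\partial D\subseteq K_i\cup Z$.

So these sets~$\partial C_{i+1}$ form a sunflower. By~(i) and the choice of~$m$, we get $Z\cap C_m=\emptyset$. But then all~$y_i$ with $i\ge m$ lie in one component of $G-Z$, a contradiction.
\end{proof}

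\subsection{Labels}

Fix a tree-decomposition $(T,(V_t)_{t\in T})$ of finite adhesion that distinguishes all ends, and root~$T$. For $v\in V$, let~$t(v)$ be the lowest node whose bag contains~$v$, and put $G_t:=\{v:t(v)\ge t\}$. For~$t$ other than the root, $\partial G_t$ lies in the adhesion set of the edge below~$t$.

For an end~$\omega$, the nodes~$t$ such that~$\omega$ lies in~$G_t$ form a rooted ray or a finite rooted path. In the second case we denote the last node of this path by~$t(\omega)$. Since the decomposition distinguishes all ends, the partial map $\omega\mapsto t(\omega)$ is injective.

An end is \emph{escaping} if it lies in all terms of a decreasing sequence of vertex sets with finite neighbourhoods and empty intersection. Otherwise it is \emph{trapped}, and then~$t(\omega)$ is defined. A \emph{point} is a vertex or a trapped end.

Whenever $t=t(\omega)$ for an escaping end~$\omega$, fix a sequence $E^t_0\supseteq E^t_1\supseteq\dots$ witnessing that~$\omega$ is escaping. For a point~$p$, let~$j_t(p)$ be the number of indices~$j$ such that~$p$ lies in~$E^t_j$; it is finite. For all other nodes put $j_t(p):=0$. The \emph{level} of~$p$ is
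\[
 \ell(p):=2\operatorname{height}(t(p))+\varepsilon(p)+\sum_{t\le t(p)}j_t(p),
\]
where~$\varepsilon(p)$ is~$1$ for vertices and~$0$ for ends. Well-order the points so that their levels do not decrease. The \emph{label}~$\lambda(C)$ of a region~$C$ is the least point that lies in it.

\begin{lemma}\label{lem:labels}
If the labels of shores $C_0\supsetneq C_1\supsetneq\dots$ have bounded level, then they are eventually constant.
\end{lemma}

\begin{proof}
Otherwise we may assume that the points $p_i:=\lambda(C_i)$ are strictly increasing and all have the same level~$\ell$. Then~$p_i$ does not lie in~$C_{i+1}$. Let $Y_i\subseteq C_i\sm C_{i+1}$ be~$\{p_i\}$ if~$p_i$ is a vertex, and the vertex set of a ray of~$p_i$ otherwise. Pick $y_i\in Y_i$, and let~$\omega$ be an end given by Lemma~\ref{lem:shores}(ii).

The~$Y_i$ are disjoint and connected. So if~$\omega$ lies in a set with finite neighbourhood, then infinitely many~$p_i$ lie in it too. As the nodes~$t(p_i)$ have bounded height, it follows that $t:=t(\omega)$ is defined.

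If~$\omega$ is escaping, then some~$p_i$ lies in $G_t\cap E^t_\ell$. This gives $\ell(p_i)\ge j_t(p_i)>\ell$, a contradiction. If~$\omega$ is trapped, then some $p_i\ne\omega$ lies in~$G_t$ and in all of the finitely many sets~$E^u_j$ with $u\le t$ in which~$\omega$ lies. So $t(p_i)\ge t$, and $j_u(p_i)\ge j_u(\omega)$ for all $u\le t$. Moreover, $p_i$ is a vertex or $t(p_i)>t$. Hence $\ell(p_i)>\ell(\omega)$. Since~$\omega$ is a point that lies in~$C_i$, this contradicts the definition of~$p_i$.
\end{proof}

\subsection{The forest and its threading}

Let~$\cS$ be the set of separators of a tree of tangles of~$G$. For $S\in\cS$, let~$D(S)$ be the tight component of $G-S$ with the least label. Let~$\cR$ consist of all the other tight components of $G-S$, for all $S\in\cS$. Working with the separators follows~\cite{EKT}, and omitting one component for each of them follows Elm and Kurkofka~\cite{EK}.

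\begin{lemma}\label{lem:laminar}
The set $R:=\{r_C:C\in\cR\}$ is a forest for the trivial group, and it efficiently distinguishes any two distinguishable tangles.
\end{lemma}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:tight}, as at most one of the two components there is omitted.

Any $S'\in\cS$ meets at most one component of $G-S$ for $S\in\cS$. Indeed, by nestedness some tight component of $G-S'$ avoids~$S$, and every vertex of~$S'$ has a neighbour in it.

Let $C,C'\in\cR$ have neighbourhoods~$S$ and~$S'$. If~$C$ avoids~$S'$, then $C\subseteq C'$ or $C\cap\overline{C'}=\emptyset$, as required for~\ref{F1}. The case that~$C'$ avoids~$S$ is symmetric. Otherwise $D(S)$ avoids~$S'$ and has a neighbour in $S\cap C'$, so $D(S)\subseteq C'$. Likewise $D(S')\subseteq C$. This gives the contradiction
\[
 \lambda(C')\le\lambda(D(S))<\lambda(C)\le\lambda(D(S'))<\lambda(C').\qedhere
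\]
\end{proof}

We identify~$R$ with~$\cR$, ordered by inclusion. For each point~$p$, the set $\cR_p:=\{C\in\cR:\lambda(C)=p\}$ is a convex chain, and its members have distinct neighbourhoods.

\begin{lemma}\label{lem:nosun}
The neighbourhoods of the members of~$\cR_p$ include no sunflower. Hence~$\cR_p$ satisfies~\ref{T1} and~\ref{T3}.
\end{lemma}

\begin{proof}
A sunflower would yield a strictly monotone sequence~$(C_i)$ in~$\cR_p$ whose neighbourhoods~$S_i$ form a sunflower and differ from its kernel. If the sequence decreases, its intersection is empty by Lemma~\ref{lem:shores}(i). This is impossible, since the point~$p$ lies in all its terms.

Suppose it increases, and let $D_i:=D(S_i)$. As $\lambda(D_i)<p$, we have $D_i\not\subseteq C_{i+1}$. But~$D_i$ has a neighbour in the non-empty set $S_i\sm S_{i+1}\subseteq C_{i+1}$. So~$D_i$ meets $S_{i+1}=\partial D_{i+1}$. Since~$D_{i+1}$ avoids $\overline{C_{i+1}}\supseteq S_i$, we obtain $D_{i+1}\subsetneq D_i$. The labels of the~$D_i$ have level at most~$\ell(p)$, so by Lemma~\ref{lem:labels} some point lies in all the~$D_i$. This again contradicts Lemma~\ref{lem:shores}(i).

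Lemma~\ref{lem:sun} now gives~\ref{T3}. In particular, the chain~$\cR_p$ is countable. As~$p$ is a vertex or a trapped end, its members have a common vertex.
\end{proof}

\begin{lemma}\label{lem:cuts}
The chain~$\cR_p$ satisfies~\ref{T4}.
\end{lemma}

\begin{proof}
For a vertex or end~$q$, let~$U_q$ be the set of members of~$\cR_p$ in which~$q$ lies. Let~$x$ be a vertex in all members of~$\cR_p$, and put $W_0:=\{x\}\cup\bigcup_{C\in\cR_p}\partial C$. Let~$T'$ be the subtree of~$T$ spanned by the root and the nodes~$t(w)$ with $w\in W_0$. Let~$W$ be the union of~$W_0$ and the adhesion sets of the edges of~$T'$. Both~$T'$ and~$W$ are countable.

Let~$y$ be a vertex such that~$U_y$ is non-empty and differs from~$U_w$ for all $w\in W$. It suffices to show that $U_y=U_\omega$ for one of the countably many ends~$\omega$ with $t(\omega)\in T'$.

Let~$K$ be the component of $G-W_0$ that contains~$y$. Every vertex $z\in K$ has $U_z=U_y$, so~$K$ avoids~$W$. Every $w\in\partial K$ satisfies $U_w\subsetneq U_y$. Every $C\in U_y$ meets~$\partial K$, since it is connected and contains both~$x$ and~$y$. As~$U_y$ is countable, we can therefore choose a coinitial sequence $C_0\supsetneq C_1\supsetneq\dots$ in~$U_y$ and vertices $w_i\in\partial K\cap(C_i\sm C_{i+1})$.

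Lemma~\ref{lem:shores}(ii) gives an end~$\omega$ in the closure of the~$w_i$ that lies in every~$C_i$. No member of $\cR_p\sm U_y$ contains any~$w_i$, so $U_\omega=U_y$. If~$\omega$ lies in~$G_t$, then so does some $w_i\in W_0$, and hence $t\in T'$. Then~$K$ avoids $\partial G_t\subseteq W$ and has a neighbour in~$G_t$. So $K\subseteq G_t$, and $t\le t(y)$. Thus~$t(\omega)$ is defined and lies in~$T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:all}]
For each point~$p$, Lemmas~\ref{lem:sun} and~\ref{lem:nosun} give a finite set~$Z$ with $|Z\cap\partial C|\ge\min\{c,|\partial C|\}$ for all $C\in\cR_p$. Partition~$\cR_p$ according to the pair $(Z\cap C,Z\cap\overline C)$. This yields finitely many convex chains. On each of them $Z\cap\partial C$ is constant. If this set has fewer than~$c$ elements, then it equals~$\partial C$ and the chain is a singleton. So~\ref{T2} holds, and the chains are threads by Lemmas~\ref{lem:nosun} and~\ref{lem:cuts}.

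The members of~$\cR$ that contain a given vertex~$v$ form a chain, and their labels have level at most~$\ell(v)$. If they had infinitely many labels, some decreasing sequence of them would have strictly increasing labels, contrary to Lemma~\ref{lem:labels}. So they belong to finitely many threads. Since~$r_C$ splits two vertices only if~$C$ contains one of them, our threads form a threading of~$R$.

Apply Theorem~\ref{thm:pairing} with the trivial group, discard the separations that are not proper, and add inverses. Lemma~\ref{lem:td} turns the resulting set into a tree-decomposition, which is $f_c$-efficient by Lemma~\ref{lem:laminar}.
\end{proof}

\section{The bound is optimal}\label{sec:sharp}

The example of Elbracht, Kneip and Teegen~\cite[Example~4.9]{EKT} is built on a chain of growing cliques. We use two such chains and join them very sparsely.

\begin{proof}[Proof of Theorem~\ref{main:sharp}]
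Choose an infinite set~$D$ of positive integers so sparse that $\rho(n):=|D\cap[1,n]|$ satisfies
\begin{equation}\label{eq:sparse}
 2\rho(n)+2\le\min_{k\ge n}\,(2k-f(k))\qquad\text{for all large }n.
\end{equation}
For $i\in\{0,1\}$ and $n\ge1$, take a copy of the Cartesian product of the complete graph~$K^{2n}$ with a ray. Let~$Q^i_n$ be its first clique and~$\omega^i_n$ its end. Join~$Q^i_n$ to~$Q^i_{n+1}$ by~$n$ edges, and for $n\in D$ join~$Q^0_n$ to~$Q^1_n$ by one edge. We choose all these edges pairwise disjoint.

The resulting graph~$G$ is connected and locally finite, and the ends~$\omega^i_n$ are not thick. Every ray that belongs to none of them meets infinitely many of the cliques~$Q^i_n$. As~$D$ is infinite, these rays form a single end~$\omega$, which is thick.

The edges between~$Q^i_n$ and~$Q^i_{n+1}$ extend to a family~$\mathcal E^i_n$ of~$n$ disjoint double rays from~$\omega^i_n$ to~$\omega^i_{n+1}$. They also extend, through the cliques~$Q^i_m$ with $m>n$, to a family~$\mathcal F^i_n$ of~$n$ disjoint double rays from~$\omega^i_n$ to~$\omega$. Inside the products we use only copies of the ray. Then $\mathcal E^i_{n-1}\cup\mathcal F^i_n$ consists of $2n-1$ disjoint double rays, and $\mathcal F^0_n\cup\mathcal F^1_n$ consists of~$2n$.

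The first~$n$ products of chain~$i$ are joined to the rest of~$G$ by $n+\rho(n)$ edges. Hence
\[
 n\le\kappa(\omega^i_n,\omega^i_{n+1})\le n+\rho(n).
\]
Suppose that~$G$ has an $f$-efficient tree-decomposition, with tree~$T$. By~\eqref{eq:sparse}, for all large~$n$ some oriented edge~$e^i_n$ of~$T$ induces a separation $r^i_n\in\omega$ of order at most $2n-2$ that distinguishes~$\omega^i_n$ from~$\omega^i_{n+1}$.

If $m\ge n$ and~$\omega^i_m$ lies in the interior of~$r^i_n$, then so does~$\omega^i_{m-1}$. Otherwise the separator would meet all $2m-1$ double rays in $\mathcal E^i_{m-1}\cup\mathcal F^i_m$. So~$\omega^i_{n-1}$ and~$\omega^i_n$ lie in this interior, and~$\omega^i_{n+1}$ does not. The family $\mathcal F^0_n\cup\mathcal F^1_n$ shows that~$\omega^{1-i}_n$ does not lie in it either. In particular, $r^0_n$ and~$r^1_n$ are incomparable.

On the other hand, $r^i_n$ and~$r^i_{n+1}$ are nested, both belong to~$\omega$, and~$\omega^i_n$ lies in both their interiors. So they are comparable, and the end~$\omega^i_{n+1}$ shows that $r^i_n<r^i_{n+1}$. For each~$i$, the edges~$e^i_n$ therefore lie in order along a ray of~$T$, directed towards its end. If these two rays had no common tail, we would have $(r^0_n)^*\le r^1_n$ for large~$n$, contradicting~\ref{P1} for~$\omega$. So they share a tail. But then~$r^0_n$ and~$r^1_n$ are comparable for large~$n$, a contradiction.
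\end{proof}

\end{document}
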